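\documentclass[12pt]{amsart}

\usepackage{amssymb,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Planar covers of $K_{1,2,2,2}$ of small fold number]
{A short proof that $K_{1,2,2,2}$ has no $n$-fold planar cover for $n<14$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negami's conjecture of $1988$, that the connected graphs with a finite planar
cover are exactly the projective-planar ones, is known to reduce to the claim
that $K_{1,2,2,2}$ has no finite planar cover. D.~Annor, Y.~Nikolayevsky and
M.~Payne proved that such a cover would have fold number at least $14$. We give
a short proof of their theorem. Most of their structural analysis is replaced by
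Euler's formula and one observation: the edges leaving a facial triangle of the
cover come in consecutive groups of three.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphs are finite, and are simple unless we call them multigraphs. A
\emph{cover} of a connected graph $K$ is a non-empty graph $G$ whose vertices
are labelled by the vertices of $K$, in such a way that the neighbours of any
vertex labelled $x$ carry the labels adjacent to $x$ in $K$, each exactly once.
All labels then occur the same number $n$ of times. We call $n$ the \emph{fold
number}, and $G$ an \emph{$n$-fold} cover.

A graph drawn in the projective plane lifts to a $2$-fold cover drawn in the
sphere. S.~Negami proposed that no other connected graphs have planar covers.

\begin{conjecture}[Negami~\cite{Neg}]\label{conj}
The connected graphs that have a finite planar cover are exactly those that
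embed in the projective plane.
\end{conjecture}

Work of D.~Archdeacon~\cite{Arch}, M.~Fellows~\cite{Fel},
P.~Hlin\v{e}n\'y~\cite{Hl1,Hl2} and S.~Negami~\cite{Neg2} leaves only one graph
to be settled: Conjecture~\ref{conj} holds provided that $K_{1,2,2,2}$, the cone
over the octahedron, has no finite planar cover. See~\cite{Hl3} for a survey
and~\cite{ANP2} for recent restrictions on such a cover. Our aim is to give a
simpler proof of the following result.

\begin{theorem}[Annor, Nikolayevsky and Payne~\cite{ANP}]\label{th:main}
Every planar cover of $K_{1,2,2,2}$ has fold number greater than $12$. In
particular, the fold numbers $4,6,8,10$ and $12$ do not occur.
\end{theorem}

By a theorem of Archdeacon and Richter~\cite{AR}, a planar cover of a connected
non-planar graph has even fold number. Hence:

\begin{corollary}\label{cor}
For $n<14$, the graph $K_{1,2,2,2}$ has no planar $n$-fold cover.
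\end{corollary}

As reported in~\cite{ANP}, fold numbers below $12$ had earlier been excluded by
N.~Takahashi in a Master's thesis, using discharging. We keep the outline
of~\cite{ANP}, which in turn builds on~\cite{Arch}. From~\cite{ANP} we take the
labelling, the cutting of a long face into triangles, the choice of an innermost
cover $H$ of $K_4$, its description by beads, strings and necklaces, and the
final count over the four pairs of opposite faces of the octahedron.

The proof becomes shorter in two places. First, we count separating cycles
rather than long ones. Long faces then have to be removed for only one pair of
opposite triangles, and this takes a few lines. Second, observation~$(*)$ in
Section~\ref{sec:spokes}, together with a count of empty faces, takes over the
role of the semi-covers, supported triangles and trapezia of~\cite{ANP}.
Lemma~\ref{l:face}(c),(d) and Lemma~\ref{l:bead} below are small cases or
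variants of results proved there by other means; we do not recover the
statements of~\cite{ANP} that hold for all fold numbers. Our proof of
Theorem~\ref{th:main} uses no result from the literature on covers.

In Section~\ref{sec:prel} we fix notation and show that a planar cover has many
separating cycles. In Section~\ref{sec:H} we select the subgraph $H$, and in
Section~\ref{sec:spokes} we study its faces. Section~\ref{sec:small} shows that
$H$ and its interior cannot be small, and Section~\ref{sec:proof} deduces
Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:prel}

Name the vertices of $K_{1,2,2,2}$ by $0,\pm1,\pm2,\pm3$, so that the only
non-adjacent pairs are $\{i,-i\}$ for $i=1,2,3$. According to its label, a
vertex of a cover is a \emph{zero}, \emph{positive} or \emph{negative}. Positive
and negative vertices are called \emph{octahedral}. The \emph{lift} of a set of
labels is the subgraph induced by the vertices with those labels.

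Suppose that $K_{1,2,2,2}$ has a planar cover. Let $n$ be the least fold number
of such a cover, and let $G$ be an $n$-fold cover drawn in the sphere. A
component of a cover is again a cover, so every planar $n$-fold cover is
connected.

The eight triangles of $K_{1,2,2,2}$ that avoid $0$ form four \emph{opposite
pairs} $\{a,b,c\}$, $\{-a,-b,-c\}$. The lift of each of these triangles is a
disjoint union of chordless cycles, which we call \emph{octahedral cycles}. Each
octahedral vertex lies on four of them. The \emph{sides} of a cycle are the two
open discs that it bounds. An octahedral cycle is \emph{separating} if both its
sides contain vertices. Otherwise, having no chords, it bounds a face.

\begin{lemma}\label{l:sep}
The lengths of the separating octahedral cycles add up to more than $6n$.
\end{lemma}

\begin{proof}
Let $v$ be an octahedral vertex. The four octahedral cycles through $v$ use four
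different pairs of edges at $v$, and none uses the edge from $v$ to a zero. Only
three pairs of edges that are consecutive around $v$ avoid this edge. So at most
three of the four cycles bound faces, and each of the $6n$ octahedral vertices
lies on a separating cycle.

It remains to show that two separating cycles meet. Suppose not, and let $D$ be
minimal by inclusion among the sides of separating cycles. Then $D$ contains an
octahedral vertex, because a zero in $D$ has at most three of its six neighbours
on the boundary of $D$. A separating cycle through that vertex lies in $D$ and
so has a smaller side, a contradiction.
\end{proof}

\section{Selecting a subgraph of the cover}\label{sec:H}

Call an octahedral cycle \emph{principal} if it belongs to the lift of
$\{1,2,3\}$ or of $\{-1,-2,-3\}$. The principal cycles partition the octahedral
vertices. This section and the next two prove the following.

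\begin{proposition}\label{p:disc}
Let $D$ be a side of a separating principal cycle $C$. If no separating
principal cycle lies in $D$, then $D$ contains at least $27$ octahedral
vertices.
\end{proposition}

By symmetry we assume that the vertices of $C$ are positive. Every principal
cycle $u_1v_1w_1\dots u_qv_qw_q$ in $D$ bounds a face contained in $D$. If
$q>1$, we replace its edges $w_iu_{i+1}$ (indices modulo $q$) by edges $w_iu_i$
drawn in that face. This moves no vertex, and the result is again a planar
$n$-fold cover, hence connected. We may therefore assume that \emph{every
principal cycle in $D$ is a triangle bounding a face of $G$}.

The components of the lift of $\{0,-1,-2,-3\}$ are covers of $K_4$ and are
disjoint from $C$. At least one lies in $D$, since $D$ contains a vertex, and a
positive vertex in $D$ is adjacent to a zero in $D$. The face of such a
component that contains $C$ is its \emph{external} face. The other faces are
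\emph{internal}, and lie in $D$. Among the components in $D$, choose one, $H$,
whose internal faces contain the fewest vertices of $G$. Then no other component
lies in an internal face of $H$. So all vertices in these faces are positive,
and they form facial triangles. Let $t$ be the number of these triangles, and
let $h$ be the fold number of $H$ as a cover of $K_4$.

The disc $D$ contains at least $3h+3t$ octahedral vertices, so our goal is to
prove that $h+t\ge9$.

\begin{lemma}\label{l:H}
Every face of $H$ is bounded by a cycle, and $h>t$.
\end{lemma}

\begin{proof}
Each edge of $H$ lies on a cycle in the lift of a triangle of $K_4$. A connected
cubic graph without bridges is $2$-connected, which gives the first claim.

Let $\{i,j,k\}=\{1,2,3\}$. The $t$ vertices labelled $i$ in the internal faces
have $t$ distinct neighbours in $H$ with each of the labels $0,-j,-k$. So
$t\le h$. If $t=h$, these account for all edges leaving $H$. Then $H$ and the
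$t$ triangles form a component of $G$ that misses $C$, although $G$ is
connected.
\end{proof}

Contract each negative triangle of $H$ to a point. The result is a connected
cubic plane multigraph $\Gamma$, bipartite between the $h$ zeros and the $h$
contracted triangles. Each edge of $\Gamma$ comes from an edge of $H$ with one
negative end. We say that it \emph{represents} this negative vertex, and give it
\emph{colour} $i$ if the label of that vertex is $-i$. The three edges at a
vertex of $\Gamma$ have different colours.

We identify the faces of $\Gamma$ with the faces of $H$ other than the negative
triangles, and from now on `face' means one of these. By Euler's formula, $h+1$
faces are internal. For a face $F$, let $\partial F$ be its boundary cycle in
$H$, and let $m(F)$ be the number of zeros on $\partial F$. Then $F$ has $2m(F)$
edges in $\Gamma$, and $\partial F$ consists of $m(F)$ blocks of the form zero,
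negative, negative. For an internal face $F$, let $t(F)$ be the number of
positive triangles in $F$, and call $F$ \emph{empty} if $t(F)=0$.

\begin{lemma}\label{l:empty}
If an edge of $\Gamma$ lies between an empty face and a face $F$, then both
positive neighbours of the vertex it represents lie in $F$ or on $\partial F$;
for internal $F$ they lie in $F$. The empty faces are pairwise vertex-disjoint
in $\Gamma$.
\end{lemma}

\begin{proof}
The vertex lies on three faces of $H$: a negative triangle, the empty face and
$F$. The first two contain no vertices of $G$, and $H$ has no positive vertices,
so its positive neighbours lie in $F$. In particular $F$ is not empty. Thus no
two empty faces share an edge, and as $\Gamma$ is cubic, no two share a vertex.
\end{proof}

\section{Spokes and beads}\label{sec:spokes}

Let $F$ be an internal face. A \emph{spoke} of $F$ is an edge from a positive
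vertex in $F$ to $\partial F$. A vertex labelled $i$ sends out three spokes, to
vertices labelled $0,-j,-k$, where $\{i,j,k\}=\{1,2,3\}$. We call these three
spokes a \emph{triple}. A negative vertex receives at most two spokes, and a
zero at most three. A vertex of $\partial F$ is \emph{double} (in $F$) if it
receives at least two spokes of $F$.

Walking around $\partial F$ just inside $F$, we cross the spokes in a cyclic
order. By planarity, the nine spokes of any one triangle are crossed in the
order in which they leave it, that is, triple by triple. If $t(F)=2$, the nine
spokes of one triangle are followed by the nine spokes of the other. Two spokes
with a common end on $\partial F$ belong to different triples. This gives the
observation on which the proof rests.

\begin{itemize}
\item[$(*)$] \emph{Let $u$ and $v$ be distinct double vertices of $F$, and let
$\sigma_1,\dots,\sigma_p$ be the consecutive spokes from the last but one at $u$
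to the second at $v$. If they all come from one triangle, then
$\sigma_2,\dots,\sigma_{p-1}$ form a union of whole triples. In particular
$p\ne4$, so $v$ does not immediately follow $u$ on $\partial F$.}
\end{itemize}

\begin{lemma}\label{l:face}
Let $F$ be an internal face.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $t(F)=1$, no two consecutive vertices of $\partial F$ are both double.
\item If $t(F)=2$, no four consecutive vertices of $\partial F$ are all double.
\item If $m(F)=1$, then $F$ is empty. If $t(F)\in\{1,2\}$, then
$m(F)\ge t(F)+2$.
\item Suppose that around $F$ in $\Gamma$, edges of one fixed colour alternate
with edges that border empty faces. Then $m(F)=2t(F)$ and $t(F)\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) is immediate from $(*)$.

For (b), suppose that $u_1,u_2,u_3,u_4$ are consecutive and double. By $(*)$,
the spokes change from one triangle to the other somewhere among the last two at
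$u_1$ and the first two at $u_2$. They change again among the last two at $u_3$
and the first two at $u_4$. There are nine spokes between the two changes, so
there are at least $11$ from the last but one at $u_1$ to the second at $u_4$.
But there are at most $2+3+3+2=10$.

For (c), the $2m(F)$ negative vertices of $\partial F$ receive $6t(F)$ spokes,
so $3t(F)\le2m(F)$. This leaves two cases to exclude. If $t(F)=2$ and $m(F)=3$,
then all six negative vertices are double, and so is one of the three zeros,
which share six spokes. This contradicts (b). If $t(F)=1$ and $m(F)=2$, then all
three negative labels occur on $\partial F$. Consecutive edges of $\Gamma$ have
different colours, so up to symmetry $\partial F$ reads
\begin{equation}\label{eq:hex}
0,\,-3,\,-1,\,0,\,-3,\,-2.
\end{equation}
The vertices labelled $-1$ and $-2$ are double, and so is one of the two zeros,
which share three spokes. Each zero is next to $-1$ or to $-2$, and this
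contradicts (a). Note that this argument applies to any drawing of a triangle
and its spokes inside a hexagon labelled as in~\eqref{eq:hex}.

For (d), put $m=m(F)$. Up to symmetry, $\partial F$ reads
\[
0,\,-3,\,x_1,\ 0,\,-3,\,x_2,\ \dots,\ 0,\,-3,\,x_m,
\]
where each vertex $x_i$ is labelled $-1$ or $-2$, and is double by
Lemma~\ref{l:empty}. Each triangle sends four spokes to the vertices $x_i$, so
$m=2t(F)$. By (c) we have $t(F)\ne1$.

Suppose that $t(F)=2$, so that $\partial F$ has length $12$. For each of the two
triangles, take the path of $\partial F$ from the end of its first spoke to the
end of its ninth. These paths share no edge. So for one triangle, $\triangle$,
the path $Q$ has length at most $6$. Only spokes of $\triangle$ end at inner
vertices of $Q$.

If $Q$ has length $6$, its two ends have the same label. This is clear unless
they are $x_i$ and $x_{i+2}$. In that case $x_{i+1}$ receives both spokes of
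$\triangle$ that go to its label, so $x_i$ and $x_{i+2}$ both carry the other
label in $\{-1,-2\}$. Now erase the other triangle. If $Q$ has length $6$,
shrink the rest of $\partial F$ to a point. Otherwise extend $Q$ to length $5$
and replace the rest of $\partial F$ by one edge. In both cases $\triangle$ and
its spokes are drawn inside a hexagon of the form $0,-3,x,0,-3,x'$. Both labels
$-1$ and $-2$ must occur, so this is the hexagon~\eqref{eq:hex}, which we have
excluded.
\end{proof}

A \emph{bead} is an internal face with $m(F)=1$, that is, an internal digon of
$\Gamma$. Beads are empty by Lemma~\ref{l:face}(c). Two beads are
\emph{consecutive} if an edge of $\Gamma$ joins them.

\begin{lemma}\label{l:bead}
If a bead lies between internal faces $F$ and $F'$, then $t(F)+t(F')\ge3$. If
two consecutive beads lie between $F$ and $F'$, then $t(F)+t(F')\ge4$.
\end{lemma}

\begin{proof}
Let $z$ be the zero of the bead, and let $x\in\partial F$ and
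$x'\in\partial F'$ be its negative vertices; see Figure~\ref{fig}. By
Lemma~\ref{l:empty}, $x$ is double in $F$ and $x'$ is double in $F'$. The three
positive neighbours of $z$ lie in $F\cup F'$, so $z$ is double in one of these
faces. By Lemma~\ref{l:face}(a), that face contains at least two triangles. The
other contains at least one.

For the second claim, suppose that $t(F)=1$ and $t(F')=2$. The edge joining the
two beads runs from the zero $z$ of one to the contracted triangle of the other.
Let $y$ be the vertex it represents, labelled $-3$, say. Then $\partial F$
contains a path $x,z,y,w$ and $\partial F'$ contains a path $x',z,y,w'$. Here
$x,w,x',w'$ are the negative vertices of the beads, so they are labelled $-1$ or
$-2$ and are double in their respective faces.

By Lemma~\ref{l:face}(a), each of $z$ and $y$ receives at most one spoke of $F$.
So there are at most four spokes of $F$ from the last at $x$ to the first at
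$w$, and by $(*)$ they form a single triple. This triple reaches both $x$ and
$w$, so it comes from the vertex labelled $3$, which is not adjacent to $y$.
Hence $y$ receives no spoke of $F$. Now $x',z,y,w'$ are all double in $F'$,
contrary to Lemma~\ref{l:face}(b).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
  \fill[black!15] (0,0)--(0.8,0.7)--(0.8,-0.7)--cycle;
  \fill[black!15] (2.8,0)--(3.6,0.7)--(3.6,-0.7)--cycle;
  \draw[thick] (-0.5,0)--(0,0)--(0.8,0.7)--(1.6,0)--(0.8,-0.7)--(0,0)
    (0.8,0.7)--(0.8,-0.7) (1.6,0)--(2.8,0)
    (2.8,0)--(3.6,0.7)--(4.4,0)--(3.6,-0.7)--(2.8,0)
    (3.6,0.7)--(3.6,-0.7) (4.4,0)--(4.9,0);
  \foreach \p in {(0,0),(0.8,0.7),(0.8,-0.7),(2.8,0),(3.6,0.7),(3.6,-0.7)}
    \fill \p circle (2.2pt);
  \foreach \p in {(1.6,0),(4.4,0)} \draw[thick,fill=white] \p circle (2.4pt);
  \node[above] at (0.8,0.7) {$x$};  \node[below] at (0.8,-0.7) {$x'$};
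  \node[above] at (3.6,0.7) {$w$};  \node[below] at (3.6,-0.7) {$w'$};
  \node[above] at (1.7,0.05) {$z$}; \node[above] at (2.7,0.05) {$y$};
  \node at (2.2,1.1) {$F$};         \node at (2.2,-1.1) {$F'$};
\end{scope}
\begin{scope}[shift={(7.2,0)}]
  \draw[thick] (0,0) circle (0.8) (0,-0.8)--(0,0.8);
  \fill (0,0.8) circle (2.2pt); \draw[thick,fill=white] (0,-0.8) circle (2.4pt);
\end{scope}
\begin{scope}[shift={(10.2,0)}]
  \draw[thick] (-0.8,0.8)--(0.8,0.8) (-0.8,-0.8)--(0.8,-0.8)
    (-0.8,0) ellipse (0.3 and 0.8) (0.8,0) ellipse (0.3 and 0.8);
  \fill (-0.8,0.8) circle (2.2pt); \fill (0.8,-0.8) circle (2.2pt);
  \draw[thick,fill=white] (0.8,0.8) circle (2.4pt);
  \draw[thick,fill=white] (-0.8,-0.8) circle (2.4pt);
\end{scope}
\end{tikzpicture}
\caption{Left: two consecutive beads in $H$, with the negative triangles shaded.
Right: the multigraph $\Gamma_0$ when it has two or four vertices. Zeros are
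white.}
\label{fig}
\end{figure}

\section{The graph $H$ with at most three triangles inside}\label{sec:small}

\begin{proof}[Proof of Proposition~\ref{p:disc}]
We must show that $h+t\ge9$. Since $h>t$, we may assume that $t\le3$. Let the
internal faces consist of $b$ beads, $e$ other empty faces and $r$ non-empty
faces. No zero lies on two empty faces, by Lemma~\ref{l:empty}. Therefore
\[
b+e+r=h+1\qquad\text{and}\qquad b+2e\le h,
\]
which gives $e<r\le t\le3$.

The two edges of $\Gamma$ leaving a bead have the same colour, namely the one
missing from the bead. If $r=1$, then $e=0$ and $b=h$. So $\Gamma$ is a
\emph{necklace}: a cyclic chain of beads joined by edges of one colour. Applying
Lemma~\ref{l:face}(d) to the non-empty face, we get $h=2t$ and $t\ge3$, as
required.

Now let $r\ge2$, so that $h-b=e+r-1\ge1$. Then $\Gamma$ arises from a connected
cubic bipartite plane multigraph $\Gamma_0$ with $2(h-b)$ vertices by replacing
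each edge with a \emph{string}: a chain of $s\ge0$ beads and $s+1$ further
edges, its \emph{links}. The links of a string have a common colour, which we
call the colour of the string. The faces of $\Gamma_0$ correspond to the faces
of $\Gamma$ other than the beads, and each bead adds $1$ to $m(F)$ for both
faces $F$ beside it. Three cases remain.

\smallskip
\emph{Case 1: $r=3$.} Then $t=3$, and each non-empty face has $t(F)=1$, so
$m(F)\ge3$ by Lemma~\ref{l:face}(c). By Lemma~\ref{l:bead}, every bead borders
the external face $F_0$, so $m(F_0)\ge b+1$. Each zero lies on three faces, and
$b+e=h-2$. Hence
\[
3h=\sum\nolimits_F m(F)\ \ge\ (b+1)+b+2e+9=2h+6.
\]
So $h\ge6$ and $h+t\ge9$.

\smallskip
\emph{Case 2: $r=2$ and $e=1$.} Then $\Gamma_0$ has four vertices, so it is a
$4$-cycle with two opposite edges doubled (Figure~\ref{fig}). It has two digons
and two quadrilaterals, and each digon shares an edge with each quadrilateral.
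The empty face $E$ that is not a bead borders no bead, by Lemma~\ref{l:empty},
so it is one of the quadrilaterals. At least one digon of $\Gamma_0$ corresponds
to an internal face $F$. In $\Gamma$, this face is bounded by a string and one
edge of $E$, so Lemma~\ref{l:face}(d) gives $t(F)\ge3$. This is impossible, as
$t\le3$ and there is a second non-empty face.

\smallskip
\emph{Case 3: $r=2$ and $e=0$.} Then $h=b+1$, and $\Gamma$ consists of three
strings, of colours $1,2,3$, between two vertices. Up to symmetry, the non-empty
faces are $F_1$ and $F_2$, where $F_i$ lies between the strings of colours $i$
and $3$. Let the string of colour $3$ have $s$ beads.

Let $X$ be the set of edges of $\Gamma$ that have colour $2$ and lie on $F_1$,
or have colour $1$ and lie on $F_2$, or have colour $3$ and lie on $F_1$ or
$F_2$. Edges of the first two kinds belong to beads, so they represent double
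vertices, and there are $t(F_1)$ and $t(F_2)$ of them respectively. No edge of
the third kind lies on the external face, so each represents a vertex that
receives two spokes in total, and there are $t$ of them. Thus $|X|=2t$.

On the other hand, $X$ consists of one edge from each of the $b-s$ beads on the
strings of colours $1$ and $2$, the $s+1$ links of the third string, and both
edges or neither from each bead of the third string. So $2t-(b+1)=2t-h$ is even
and non-negative. Since $h>t\ge2$, either $h=6$ and $t=3$, and we are done, or
$h=4$.

If $h=4$, then $b=3$, and Lemma~\ref{l:face}(c) gives
\[
t+4\le m(F_1)+m(F_2)=2+b+s=5+s.
\]
So $s\ge t-1$. For $t=2$ this contradicts the first claim of Lemma~\ref{l:bead},
and for $t=3$ it contradicts the second.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

By Lemma~\ref{l:sep}, one of the four opposite pairs of triangles has separating
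cycles of total length greater than $\frac32n$ in its lift. After applying an
automorphism of $K_{1,2,2,2}$, we may take this pair to be $\{1,2,3\}$,
$\{-1,-2,-3\}$. The principal cycles are disjoint, so more than $\frac32n$
vertices lie on separating principal cycles.

Fix a separating principal cycle. Within each of its two sides, choose a side of
a separating principal cycle that is minimal by inclusion. These two discs are
disjoint, and neither contains a vertex of a separating principal cycle. By
Proposition~\ref{p:disc}, each contains at least $27$ octahedral vertices. As
$G$ has $6n$ octahedral vertices, we obtain
\[
6n>\tfrac32n+54,
\]
that is, $n>12$. Since $n$ is the least fold number of a planar cover of
$K_{1,2,2,2}$, the theorem follows. \qed

\end{document}
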